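\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\Do}{\mathbf{D}_0}
\newcommand{\phim}{\mathring{\phi}}
\newcommand{\psim}{\mathring{\psi}}
\newcommand{\mm}{\mathring{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the nonlinear stability of compressible Couette flow}
\author{Claude}
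\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Huang, Li and Xu for the Couette flow of the 2-D isentropic Navier--Stokes equations on $\Torus\times\R$ with small viscosity $\mu$. It yields global existence, the decay rates of the density and the vertical velocity, the uniform bound on the horizontal velocity, and the enhanced dissipation. The hypotheses are weaker than theirs: the data need only be of size $\mu^{10/3}$ in $H^3$, with an $L^1$ condition on two zero modes.

First, we write down a sum of three squares in Fourier space and prove one differential inequality for it. Secondly, we integrate this inequality in time to bound the linear evolution, and treat the nonlinearity by Duhamel's formula. The lift-up effect is reduced to three scalar heat equations. Finally, we integrate the same inequality in frequency to recover the lost derivatives. No diffusion waves, time-dependent multipliers or multiplier commutators are needed.
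\end{abstract}

\section{Introduction}

On $\Torus\times\R$, with $\Torus=\R/\mathbb Z$, we study the system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho\boldsymbol u)=0,\\
&\p_t(\rho\boldsymbol u)+\dv(\rho\boldsymbol u\otimes\boldsymbol u)+M^{-2}\nabla P(\rho)=L\boldsymbol u,
\qquad L:=\mu\Delta+(\lambda+\mu)\nabla\dv .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $\boldsymbol u$. The pressure $P$ is smooth with $P'(1)=1$, and $M>0$ is the Mach number. The two viscosities are comparable: for a fixed $\Lambda\ge1$,
\[
\mu\le\nu:=2\mu+\lambda\le\Lambda\mu .
\]
The Couette flow is the steady state $\rho=1$, $\boldsymbol u=(y,0)$. We write its perturbations as
\[
\rho=1+\phi,\qquad \boldsymbol u=(y,0)+\psi,\qquad U:=(\phi,\psi_1,\psi_2),\qquad m:=\rho\psi_2 .
\]

Incompressible Couette flow is spectrally stable at every Reynolds number \cite{Romanov}, but its basin of attraction may shrink as $\mu\to0$. The threshold problem \cite{TTRD} asks for a power of $\mu$ that still guarantees stability. In three dimensions and Sobolev regularity, Bedrossian, Germain and Masmoudi \cite{BGM} obtained the power $\frac32$, and Wei and Zhang \cite{WZ} lowered it to $1$.

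For compressible fluids, Kagei \cite{Kagei} treated small Reynolds and Mach numbers. The linear theory at high Reynolds number is due to Antonelli, Dolce and Marcati \cite{ADM} in 2-D and to Zeng, Zhang and Zi \cite{ZZZ} in 3-D. The first nonlinear result in this regime is that of Huang, Li and Xu \cite{HLX}. They take $\mu$ small, $M\le\frac1{50}\min\{\nu^{-1/2},\mu^{-1/3}\}$ and $\alpha>\frac{11}3$. They assume that $U(0)$ in $H^5$, $(\phi,m)(0)$ in $L^1$, and two anti-derivatives in $H^2$ are bounded by $C\mu^\alpha$. Their main theorem gives a unique global solution with
\begin{equation}\label{HLX}
\begin{gathered}
\norm{(\phi,\psi_2)}_{L^2}\le C_M\mu^{\alpha-\frac12}(1+t)^{-\frac14},\qquad
\norm{\nabla(\phi,\psi_2)}_{L^2}\le C_M\mu^{\alpha-1}(1+t)^{-\frac34},\\
\norm{\psi_1}_{L^\infty}\le C_M\mu^{\alpha-\frac23}.
\end{gathered}
\end{equation}
The proof uses two families of diffusion waves, weighted energy estimates for anti-derivatives, and three time-dependent Fourier multipliers together with their commutators. Li, Wang and Zhang \cite{LWZ} later proved stability for $H^4$ data of size $\mu$, again with multipliers and commutator estimates. Their theorem does not contain the rates or the $L^\infty$ bound in \eqref{HLX}. Li, Wang, Xu and Zhang \cite{LWXZ} extended the method of diffusion waves and multipliers to 3-D, with the power $\frac32$.

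The purpose of this paper is to obtain \eqref{HLX} and the enhanced dissipation estimate of \cite{HLX} by elementary means; see Theorems \ref{MT} and \ref{MT2}. Our exponent $\frac{10}3$ is a by-product and does not compete with that of \cite{LWZ}.

We proceed as follows. Firstly, we construct a quadratic form $H$ on Fourier space and prove one inequality for it along the linear flow, valid for zero and non-zero modes alike. Secondly, this inequality bounds the linear evolution, so Duhamel's formula controls $U$ at low regularity. The non-zero modes of the nonlinearity are needed only in $L^2$. Thirdly, the same inequality shows that frequencies above $5\mu^{-1/2}$ are damped at a rate of order one. Hence the top derivatives of $U$ are bounded by their low-frequency part. Since $H$ contains the density as an exact square, the transport term in the mass equation needs only the usual integration by parts.

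Several ingredients have earlier sources. The form $H$ rearranges the functional of \cite{ADM}, from which we take the potential vorticity and the cross term that detects the $t^{1/2}$ growth. Its dissipative cross term goes back to Matsumura and Nishida \cite{MN} and Kawashima \cite{Kaw}. Closing Duhamel estimates by a nonlinear damping estimate is the scheme of Mascia and Zumbrun \cite{MZ}. Cancelling the lift-up term with an anti-derivative of the density is an idea of \cite{HLX}. The variables $Z_\pm$ of Section \ref{sec3} are an exact form of the artificial viscosity approximation of Kawashima and of Hoff and Zumbrun \cite{HZ}.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item The zero mode of $f$ is $\mathring f=\Do f=\int_\Torus f\,dx$, and $f_{\neq}=f-\mathring f$. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$.
\item Frequencies are $\xi=(k,\zeta)\in2\pi\mathbb Z\times\R$, with $p=|\xi|^2$ and $\xi^\perp=(-\zeta,k)$. The symbol $\int d\xi$ means $\sum_k\int d\zeta$, normalized so that Plancherel's identity holds.
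\item $\Pi$ is the Fourier projection onto $\{|\xi|\le5\mu^{-1/2}\}$, and $\theta=\theta(t)=1+\mu t$.
\item $C_\Lambda$ depends only on $\Lambda$. The constants in $\lesssim$ and $\approx$, and those denoted by $C_M$, depend only on $M$, $\Lambda$ and $P$.
\end{itemize}

Section \ref{sec2} constructs $H$, states the results and reduces them to an a priori estimate. That estimate is proved in Section \ref{sec3} for the zero mode, in Section \ref{sec4} for the non-zero modes, and in Section \ref{sec5} for the highest derivatives.

\section{Reformulation and main results}\label{sec2}

\subsection{The perturbation system}

In terms of $U$, the system \eqref{NS} becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&(\p_t+y\p_x)\phi+\dv\psi=N_0:=-\psi\cdot\nabla\phi-\phi\dv\psi,\\
&(\p_t+y\p_x)\psi+\psi_2\mathbf e_1+\frac{\nabla\phi}{M^2}-L\psi
=(N_1,N_2):=-\psi\cdot\nabla\psi-\Big(\frac{P'(\rho)}{\rho}-1\Big)\frac{\nabla\phi}{M^2}-\frac\phi\rho L\psi .
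\end{aligned}\right.
\end{equation}
Put $N=(N_0,N_1,N_2)$. Average in $x$ the mass equation and the vertical momentum equation of \eqref{NS}, and the equation for $\psi_1$ in \eqref{pert}. Since $\psi_2=m-\phi\psi_2$, we get
\begin{equation}\label{zero}
\phim_t+\mm_y=0,\qquad
\mm_t+M^{-2}\phim_y-\nu\mm_{yy}=E_y,\qquad
\p_t\psim_1-\mu\p_y^2\psim_1+\mm=G,
\end{equation}
where $E=E_0+\nu\p_yE_1$ and
\begin{gather*}
E_0=-\Do\big[\rho\psi_2^2+M^{-2}(P(\rho)-P(1)-\phi)\big],\qquad E_1=-\Do[\phi\psi_2],\\
G=\Do\big[\phi\psi_2-\psi_2\p_y\psi_1-\phi\rho^{-1}(L\psi)_1\big].
\end{gather*}

\subsection{Construction of the quadratic form}

The Fourier transform turns $\p_t+y\p_x$ into $\p_t-k\p_\zeta$. In this subsection and in Sections \ref{sec4} and \ref{sec5}, a prime on a function of $(t,\xi)$ denotes this derivative along the characteristics $\xi(t)=(k,\zeta-kt)$. For $\xi\ne0$ let
\[
\kappa=\frac{|k|}{|\xi|},\qquad g=\frac{|\xi|'}{|\xi|}=-\frac{k\zeta}{p},\qquad
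\gamma=\frac12\min\{\mu p,\mu^{-\frac16}\},\qquad h=\gamma-\frac g2 .
\]
Then $g'=\kappa^2-2g^2$, and
\begin{equation}\label{symb}
|g|\le\min\{\kappa,\tfrac12\},\qquad |g'|\le\kappa^2,\qquad |\gamma'|\le2\kappa\gamma\ \text{ a.e.},\qquad |h|\le2|\xi| .
\end{equation}
We always take $\mu^{-1/6}\ge25$, so that
\begin{equation}\label{split}
\gamma=\mu p/2\quad\text{if }|\xi|\le5\mu^{-\frac12},\qquad\qquad \gamma\ge10\quad\text{otherwise}.
\end{equation}
Set $r=\hat\phi/M$, $a=i\xi\cdot\hat\psi/|\xi|$ and $b=i\xi^\perp\cdot\hat\psi/|\xi|$. Taking the divergence and the curl, the linearized system, that is \eqref{pert} with $N=0$, reads
\begin{equation}\label{lin}
r'=-\frac{|\xi|}Ma,\qquad a'=\frac{|\xi|}Mr+(g-\nu p)a-2\kappa^2b,\qquad b'=a-(g+\mu p)b .
\end{equation}
We define
\begin{equation}\label{defH}
A=a-\frac{Mh}{|\xi|}r,\qquad q=b+\frac M{|\xi|}r,\qquad \cT\hat U=(r,A,q),\qquad H=|r|^2+|A|^2+|q|^2 .
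\end{equation}
The change of variables is triangular, so \eqref{symb} gives
\begin{equation}\label{equiv}
|r|^2+|A|^2\approx|r|^2+|a|^2,\qquad |\cT z|\lesssim(1+|\xi|^{-1})|z|,\qquad |\cT z|\approx|z|\ \text{ if }|\xi|\ge1 .
\end{equation}

\begin{Lem}\label{key}
There is $\mu_0=\mu_0(\Lambda)>0$ such that, for $\mu\le\mu_0$ and $M\le\mu^{-1/3}$, every solution of \eqref{lin} satisfies
\begin{equation}\label{Hineq}
H'+\gamma H+\frac{\mu p}4\big(|A|^2+|q|^2\big)\le\Gamma H,\qquad
\Gamma:=\max\{g,-2g\}+\Big(2+\frac{C_\Lambda M}{|\xi|}\Big)\kappa^2+\mu^{\frac13}.
\end{equation}
If $k=0$, then also $(|r|^2+|A|^2)'\le-\gamma(|r|^2+|A|^2)$.
\end{Lem}

\begin{proof}
Substituting \eqref{defH} into \eqref{lin}, we find
\begin{gather*}
r'=-\frac{|\xi|}MA-hr,\qquad
A'=\frac{|\xi|}Mr-\Big(\nu p-\gamma-\frac g2\Big)A-2\kappa^2q+M\beta r,\\
q'=-(g+\mu p)q+M\mu|\xi|r,
\end{gather*}
where $|\xi|\beta=2\kappa^2-(\nu p-\gamma-\frac g2)h-h'+gh$. By \eqref{symb} and $\gamma\le\mu p/2$,
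\[
|\beta|\le C_\Lambda\big(\mu|\xi|(\gamma+\kappa)+\kappa^2/|\xi|\big).
\]
Let $H_1=|r|^2+|A|^2$. The terms with the factor $|\xi|/M$ cancel in $H_1'$, and $2(\nu p-\gamma)\ge\mu p$. Therefore
\[
H_1'\le gH_1-2\gamma|r|^2-\mu p|A|^2+4\kappa^2|q||A|+2M|\beta||r||A| .
\]
By Young's inequality,
\[
2M|\beta||r||A|\le\frac{\mu p}4|A|^2+C_\Lambda M^2\mu(\gamma^2+\kappa^2)|r|^2+\frac{C_\Lambda M}{|\xi|}\kappa^2H_1 .
\]
We have $M^2\mu\le\mu^{1/3}$ and $\gamma\le\mu^{-1/6}$. So the middle term is at most $(\gamma+\kappa^2)|r|^2$ if $\mu_0$ is small, and
\[
H_1'+\gamma H_1+\frac{\mu p}4|A|^2\le gH_1+\Big(2+\frac{C_\Lambda M}{|\xi|}\Big)\kappa^2H .
\]
For $k=0$ the right-hand side vanishes, which is the last assertion. Adding
\[
(|q|^2)'\le-2g|q|^2-\mu p|q|^2+M^2\mu|r|^2
\]
gives \eqref{Hineq}.
\end{proof}

For solutions of the nonlinear system \eqref{pert}, the same computation gives \eqref{Hineq} with the additional term $2\operatorname{Re}\big(\cT\hat U\cdot\overline{\cT\hat N}\big)$ on the right.

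\subsection{Main results}

\begin{Thm}\label{MT}
There exist $\mu_0=\mu_0(\Lambda)>0$ and, for each $M>0$, a constant $\eps_0=\eps_0(M,\Lambda,P)>0$ with the following property. Let $0<\mu\le\mu_0$, $0<M\le\mu^{-1/3}$, and let $U(0)\in H^5(\Torus\times\R)$ satisfy
\begin{equation}\label{initial}
\eps:=\norm{U(0)}_{H^3(\Torus\times\R)}+\norm{(\phim,\mm)(0)}_{L^1(\R)}\le\eps_0\mu^{\frac{10}3}.
\end{equation}
Then \eqref{pert} has a unique global solution $U\in C([0,\infty);H^5)$ with $\psi\in L^2_{\rm loc}([0,\infty);H^6)$, and
\begin{equation}\label{final}
\begin{gathered}
\norm{(\phi,\psi_2)}\le C_M\eps\mu^{-\frac14}(1+t)^{-\frac14},\qquad
\norm{\nabla(\phi,\psi_2)}\le C_M\eps\mu^{-\frac34}(1+t)^{-\frac34},\\
\norm{\psi_1}_{L^\infty}\le C_M\eps\mu^{-\frac12}.
\end{gathered}
\end{equation}
\end{Thm}

We deduce it from a more precise statement.

\begin{Thm}\label{MT2}
Under the hypotheses of Theorem \ref{MT}, the solution is global and unique in the class stated there. Its zero mode satisfies
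\begin{equation}\label{zeroest}
\theta^{\frac14}\norm{(\phim,\psim_2,\p_y\psim_1)}+\theta^{\frac34}\norm{\p_y(\phim,\psim_2)}+\norm{\psim_1}_{L^\infty}\lesssim\eps ,
\end{equation}
and its non-zero modes obey the enhanced dissipation estimate
\begin{equation}\label{ED}
\norm{\nabla^jU_{\neq}}\lesssim\eps\mu^{-\frac{2j+1}6}e^{-\mu^{1/3}t},\qquad j=0,1,2 .
\end{equation}
\end{Thm}

\begin{Rem}
The hypotheses of \cite{HLX} give $\eps\le C\mu^\alpha$ with $\alpha>\frac{11}3$, so \eqref{initial} holds once $C\mu^{1/3}\le\eps_0$. Then \eqref{final} implies \eqref{HLX}, and \eqref{ED} with $j=1,2$ implies the enhanced dissipation estimate of \cite{HLX}. The required smallness depends on $M$. The same is true in \cite{HLX}, where the bootstrap is closed by taking $\mu$ small compared with constants that depend on $M$. The other estimates stated there concern auxiliary functions of their ansatz, which do not arise here.
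\end{Rem}

\begin{proof}[\bf Proof of Theorem \ref{MT}]
We have $\theta\ge\mu(1+t)$, and $e^{-\mu^{1/3}t}\lesssim(\mu^{1/3}(1+t))^{-s}$ for $s=\frac14,\frac34$. Adding \eqref{zeroest} and \eqref{ED} thus gives the first two bounds. The third follows from \eqref{zeroest} and
\begin{equation}\label{agmon}
\norm{U_{\neq}}_{L^\infty}\lesssim\norm{U_{\neq}}^{\frac12}\norm{U_{\neq}}_{H^2}^{\frac12}\lesssim\eps\mu^{-\frac12}.\qedhere
\end{equation}
\end{proof}

Theorem \ref{MT2} combines the classical local theory with an a priori estimate.

\begin{Thm}[Local existence]\label{LET}
If $U(0)\in H^5$ and $\norm{\phi(0)}_{L^\infty}\le\frac14$, then for some $t_0>0$ the system \eqref{pert} has a unique solution $U\in C([0,t_0];H^5)$ with $\psi\in L^2(0,t_0;H^6)$. A solution on $[0,T)$, $T<\infty$, extends beyond $T$ if $\norm{\phi}_{L^\infty}\le\frac14$ and $\norm{U}_{L^\infty}+\norm{\nabla U}_{H^2}$ is bounded on $[0,T)$.
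\end{Thm}

Indeed, in the variables $(x-ty,y)$ the drift $y\p_x$ disappears. On bounded time intervals, \eqref{pert} is then a transport equation coupled to a uniformly parabolic system, and the iteration of \cite{MN,Kaw} applies. The continuation criterion comes from the usual $H^5$ energy estimate. With Moser's inequalities it gives $\norm{U(t)}_{H^5}\le Ce^{Ct}\norm{U(0)}_{H^5}$, where $C$ depends on $T$, the parameters and the assumed bound.

We may suppose $\eps>0$. Let $B\ge4$ be a constant to be chosen, and put
\[
\eps_0=B^{-2},\qquad \delta=B\eps\mu^{-\frac76}.
\]
The smallness condition \eqref{initial} is used through its two consequences
\begin{equation}\label{small}
\delta^2\le\mu\eps,\qquad \delta\le\mu/B .
\end{equation}
Our a priori assumptions on an interval $[0,T]$ are
\begin{equation}\label{aps}
\left\{\begin{aligned}
&\norm{\p_xU}_{H^2}\le\mu^{\frac13}\delta\,e^{-\mu^{1/3}t},\\
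&\theta^{\frac14}\big(\norm{(\phi,\psi_2)}+\norm{\nabla U}_{H^2}\big)+\theta^{\frac34}\norm{\nabla(\phi,\psi_2)}+\norm{U}_{L^\infty}\le\delta .
\end{aligned}\right.
\end{equation}

\begin{Prop}[A priori estimates]\label{ape}
Let $B\ge B_0(M,\Lambda,P)$, and suppose that \eqref{initial} holds and that \eqref{aps} holds on $[0,T]$. Then \eqref{zeroest}, \eqref{ED} and
\begin{equation}\label{top}
\norm{\p_xU}_{H^2}\lesssim\eps\mu^{-\frac56}e^{-\mu^{1/3}t},\qquad
\norm{\nabla U}_{H^2}\lesssim\eps\mu^{-\frac76}\theta^{-\frac14}
\end{equation}
hold on $[0,T]$, with constants independent of $B$ and $T$.
\end{Prop}

\begin{proof}[\bf Proof of Theorem \ref{MT2}]
For large $B$, \eqref{aps} holds strictly at $t=0$. By Proposition \ref{ape} and \eqref{agmon}, the bounds \eqref{aps} on $[0,T]$ imply the same bounds with $C_M\delta/B$ in place of $\delta$. Fix $B\ge\max\{B_0,2C_M\}$. By continuity, \eqref{aps} holds as long as the solution exists. Theorem \ref{LET} then shows that the solution is global, and Proposition \ref{ape} gives \eqref{zeroest} and \eqref{ED}.
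\end{proof}

From now on we assume \eqref{initial} and \eqref{aps}, and prove Proposition \ref{ape}.

\section{Estimates on zero mode}\label{sec3}

We shall use the elementary bound
\begin{equation}\label{beta}
\int_0^t\mu\,(\mu(t-s))^{-\alpha_1}\theta(s)^{-\alpha_2}\,ds\lesssim\theta(t)^{1-\alpha_1-\alpha_2},\qquad \alpha_1,\alpha_2\in\{\tfrac14,\tfrac12,\tfrac34\}.
\end{equation}
It is clear for $\mu t\le1$, and follows from $\theta(s)\ge\mu s$ for $\mu t\ge1$.

Let $Y=(\phi,\psi_2)$. By \eqref{aps},
\[
\norm{Y}_{L^\infty}\lesssim\norm{Y}^{\frac12}\norm{\p_yY}^{\frac12}+\norm{\p_xY}_{H^2}\lesssim\delta\theta^{-\frac12}.
\]
The functions $E_0$ and $E_1$ are averages of smooth functions of $Y$ that vanish to second order at $0$. Moser's inequality bounds their $H^3$ norms by $C_M\norm{Y}_{L^\infty}\norm{Y}_{H^3}$. Together with the Cauchy--Schwarz inequality and $\delta^2\le\mu\eps$, this gives, for $i=0,1$,
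\begin{equation}\label{source}
\norm{E_i}_{L^1}+\norm{G}_{L^1}\lesssim\mu\eps\theta^{-\frac12},\qquad
\norm{\p_yE_i}_{L^1}\lesssim\mu\eps\theta^{-1},\qquad
\norm{E_i}_{H^3}\lesssim\mu\eps\theta^{-\frac34}.
\end{equation}

\subsection{Estimates on $\phim$ and $\psim_2$}

\begin{Lem}\label{acoustic}
For $j=0,1$, we have $\norm{\p_y^j(\phim,\psim_2)}\lesssim\eps\theta^{-\frac14-\frac j2}$.
\end{Lem}

\begin{proof}
Since $\psim_2=\mm+E_1$, it suffices by \eqref{source} to estimate $w=(\phim,\mm)$. By \eqref{zero}, this pair solves the linearized equations for $(\phi,\psi_2)$ at $k=0$, with source $(0,E_y)$. The last assertion of Lemma \ref{key}, \eqref{equiv} and Duhamel's formula give
\[
|\hat w(t,\zeta)|\lesssim e^{-\gamma t/2}|\hat w(0,\zeta)|+\int_0^te^{-\gamma(t-s)/2}|\zeta||\hat E(s,\zeta)|\,ds .
\]
For $|\zeta|>5\mu^{-1/2}$ we have $\gamma\ge10$, so
\[
\norm{(1-\Pi)w}_{H^1}\lesssim\eps e^{-t}+\int_0^te^{-(t-s)}\norm{E}_{H^2}\,ds\lesssim\eps\theta^{-\frac34}.
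\]
For $|\zeta|\le5\mu^{-1/2}$ we have $\gamma=\mu\zeta^2/2$ and $\nu|\zeta|\lesssim1$. Hence $|\hat E|\lesssim\mu\eps\theta^{-1/2}$ and $|\zeta\hat E|\lesssim\mu\eps\theta^{-1}$ there. Recall that $\norm{\zeta^je^{-\mu\zeta^2\tau/4}}_{L^2_\zeta}\approx(\mu\tau)^{-\frac14-\frac j2}$ and $\norm{w(0)}_{L^1\cap H^1}\lesssim\eps$. We obtain
\begin{align*}
\norm{\Pi w}&\lesssim\eps\theta^{-\frac14}+\eps\int_0^t\mu\,(\mu(t-s))^{-\frac34}\theta(s)^{-\frac12}\,ds,\\
\norm{\Pi w_y}&\lesssim\eps\theta^{-\frac34}+\eps\int_0^t\mu\min\Big\{(\mu(t-s))^{-\frac54}\theta(s)^{-\frac12},\ (\mu(t-s))^{-\frac34}\theta(s)^{-1}\Big\}\,ds .
\end{align*}
The first integral is $\lesssim\theta^{-1/4}$ by \eqref{beta}. In the second, use the second entry of the minimum if $\mu t\le1$. If $\mu t\ge1$, use the first entry on $[0,t/2]$ and the second on $[t/2,t]$. In both cases the integral is $\lesssim\theta^{-3/4}$.
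\end{proof}

\subsection{Estimates on $\psim_1$}

\begin{Lem}\label{liftup}
We have $\norm{\psim_1}_{L^\infty}\lesssim\eps$ and $\norm{\p_y\psim_1}\lesssim\eps\theta^{-\frac14}$.
\end{Lem}

\begin{proof}
Define
\[
\Phi=\int_{-\infty}^y\phim(0,z)\,dz-\int_0^t\mm\,ds,\qquad
W=\int_{-\infty}^y\mm(0,z)\,dz+\int_0^t\big(\nu\mm_y-M^{-2}\phim+E\big)\,ds .
\]
These functions are bounded on $[0,T]\times\R$, and $\Phi_y=\phim$, $W_y=\mm$ by \eqref{zero}. Set
\[
Z_0=\psim_1-\Phi,\qquad Z_\pm=W+\frac\nu2\phim\pm\frac\Phi M,
\qquad\text{so that}\qquad \psim_1=Z_0+\frac M2(Z_+-Z_-).
\]
Differentiating and using \eqref{zero}, we get three scalar equations:
\begin{equation}\label{heat}
\p_tZ_0-\mu\p_y^2Z_0=G+\mu\phim_y,\qquad
\p_tZ_\pm\pm\frac1M\p_yZ_\pm-\frac\nu2\p_y^2Z_\pm=E-\frac{\nu^2}4\phim_{yy}.
\end{equation}
The initial values are $O(\eps)$ in $L^\infty$. Each right-hand side has the form $F+\mu f_y$, where
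\[
\norm{F}_{L^1}\lesssim\mu\eps\theta^{-\frac12},\qquad \norm{f}\lesssim\eps\theta^{-\frac14}
\]
by \eqref{source} and Lemma \ref{acoustic}. The fundamental solutions $K_\tau$ are translated Gaussians of variance $\approx\mu\tau$. Thus
\[
\norm{K_\tau}_{L^\infty}+\norm{\p_yK_\tau}_{L^1}\lesssim(\mu\tau)^{-\frac12},\qquad \norm{\p_yK_\tau}\lesssim(\mu\tau)^{-\frac34}.
\]
For $Z\in\{Z_0,Z_+,Z_-\}$, Duhamel's formula and \eqref{beta} yield
\[
\norm{Z}_{L^\infty}\lesssim\eps+\eps\int_0^t\mu\Big[(\mu(t-s))^{-\frac12}\theta(s)^{-\frac12}+(\mu(t-s))^{-\frac34}\theta(s)^{-\frac14}\Big]ds\lesssim\eps .
\]
This proves the first bound.

Next, $\p_yZ_0=\p_y\psim_1-\phim$. The heat flow of its initial value has $L^2$ norm $\lesssim\eps\theta^{-1/4}$, because $\norm{\psim_1(0)}_{H^1}+\norm{\phim(0)}_{L^1\cap L^2}\lesssim\eps$. Using $\norm{\phim_y}\lesssim\eps\theta^{-3/4}$ in the first equation of \eqref{heat}, we find
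\[
\norm{\p_yZ_0}\lesssim\eps\theta^{-\frac14}+\eps\int_0^t\mu\Big[(\mu(t-s))^{-\frac34}\theta(s)^{-\frac12}+(\mu(t-s))^{-\frac12}\theta(s)^{-\frac34}\Big]ds\lesssim\eps\theta^{-\frac14}.
\]
The second bound follows from Lemma \ref{acoustic}.
\end{proof}

Lemmas \ref{acoustic} and \ref{liftup} prove \eqref{zeroest}.

\section{Estimates on non-zero modes}\label{sec4}

\subsection{The linear evolution}

Let $S(t)$ be the solution operator of the linearized system, acting on functions $f$ with $\mathring f=0$. It commutes with $\p_x$.

\begin{Lem}\label{semigroup}
For $t\ge0$ and $j=0,1,2,3$,
\begin{align}
\norm{S(t)f}&\lesssim(1+t)^{\frac32}e^{-2\mu^{1/3}t}\norm{f},\label{S1}\\
\norm{\nabla^jS(t)f}&\lesssim\mu^{-\frac{2j+1}6}e^{-\mu^{1/3}t}\norm{f}_{H^{\max\{j,1\}}}.\label{S2}
\end{align}
\end{Lem}

\begin{proof}
Fix a characteristic $\xi(s)$ with $k\ne0$. Its vertical frequency moves with speed $|k|\ge1$. We have $\gamma\ge5\mu^{1/3}$ unless this frequency lies in $[-4\mu^{-1/3},4\mu^{-1/3}]$, which lasts for a time at most $8\mu^{-1/3}$. Hence
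\[
\int_0^t\gamma\,ds\ge5\mu^{\frac13}t-40,\qquad\text{and also}\qquad\int_0^t\kappa^2\,ds\le\pi .
\]
Let $g_\pm=\max\{\pm g,0\}$ and $J_\pm=\exp\int_0^tg_\pm\,ds$. Since $\max\{g,-2g\}=g_++2g_-$, Lemma \ref{key} and \eqref{equiv} give, for $U=S(t)f$,
\[
|\hat U(t,\xi(t))|\lesssim J_+^{\frac12}J_-\,e^{-2\mu^{1/3}t}|\hat f(\xi(0))| .
\]
The function $|\xi(s)|$ decreases on $[0,t_*]$ and increases on $[t_*,t]$, for some $t_*\in[0,t]$. So $J_-=|\xi(0)|/|\xi(t_*)|$ and $J_+=|\xi(t)|/|\xi(t_*)|$. As $\big||\xi|'\big|\le|k|\le|\xi(t_*)|$, we have
\[
1\le J_\pm\le1+t,\qquad J_-\le|\xi(0)|,\qquad |\xi(t)|=|\xi(0)|J_+/J_- .
\]
It follows that
\[
J_+^{\frac12}J_-\le(1+t)^{\frac32},\qquad
|\xi(t)|^jJ_+^{\frac12}J_-\le(1+t)^{j+\frac12}|\xi(0)|^{\max\{j,1\}} .
\]
The map $\xi(0)\mapsto\xi(t)$ preserves measure, and $(1+t)^{j+\frac12}e^{-\mu^{1/3}t}\lesssim\mu^{-\frac{2j+1}6}$. Plancherel's identity completes the proof.
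\end{proof}

\subsection{The nonlinear terms}

The third estimate of the next lemma is for use in Section \ref{sec5}.

\begin{Lem}\label{nonlin}
Let $\p$ stand for either $\p_x$ or $\nabla$. Put $V=\p U$ and $X=\norm{V}_{H^2}+\norm{\nabla^3\p\psi}$. Then
\[
\norm{\p N}\lesssim\delta\norm{V}_{H^2},\qquad
\norm{\p N}_{H^1}\lesssim\delta X,\qquad
|\langle\nabla^2\p\phi,\nabla^2\p N_0\rangle|\lesssim\delta\norm{V}_{H^2}X .
\]
\end{Lem}

\begin{proof}
Each component of $N$ is a sum of terms $F(U)\nabla U$ and $F(U)\nabla^2\psi$, with $F$ smooth and $F(0)=0$. So $\p N$ is a sum of terms
\[
F(U)\nabla V,\qquad F(U)\nabla^2\p\psi,\qquad \big(DF(U)\nabla U\big)V,\qquad\big(DF(U)\nabla^2\psi\big)V .
\]
By \eqref{aps}, $F(U)$ is $O(\delta)$ in $W^{1,\infty}$, and the two factors in parentheses are $O(\delta)$ in $H^1$. Since $\norm{uv}_{H^1}\lesssim\norm{u}_{H^1}\norm{v}_{H^2}$ in two dimensions, the first two estimates follow.

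For the third, write
\[
-\p N_0=\psi\cdot\nabla\p\phi+\big(\phi\dv\p\psi+\p\psi\cdot\nabla\phi+\p\phi\dv\psi\big).
\]
The sum in parentheses is $O(\delta X)$ in the algebra $H^2$. Moreover,
\[
\norm{\nabla^2(\psi\cdot\nabla\p\phi)-\psi\cdot\nabla\nabla^2\p\phi}
\lesssim\norm{\nabla\psi}_{L^\infty}\norm{\nabla^2\p\phi}+\norm{\nabla^2\psi}_{L^4}\norm{\nabla\p\phi}_{L^4}\lesssim\delta\norm{V}_{H^2}.
\]
The remaining term is $\langle\nabla^2\p\phi,\psi\cdot\nabla\nabla^2\p\phi\rangle=-\frac12\int\dv\psi\,|\nabla^2\p\phi|^2\,dxdy$, which is $O(\delta\norm{V}_{H^2}^2)$.
\end{proof}

\subsection{Enhanced dissipation at low frequencies}

\begin{Lem}\label{low}
We have $\norm{U_{\neq}}\lesssim\eps\mu^{-\frac16}e^{-\mu^{1/3}t}$ and
\[
\norm{\Pi\p_xU}_{H^2}\lesssim\eps\mu^{-\frac56}e^{-\mu^{1/3}t},\qquad
\norm{\Pi\nabla U}_{H^2}\lesssim\eps\mu^{-\frac76}\theta^{-\frac14}.
\]
\end{Lem}

\begin{proof}
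Write $U_{\neq}=S(t)U_{\neq}(0)+R$, where $R=\int_0^tS(t-s)N_{\neq}(s)\,ds$. Lemma \ref{nonlin}, \eqref{aps} and \eqref{small} give $\norm{\p_xN}\lesssim\mu^{4/3}\eps e^{-\mu^{1/3}t}$. By \eqref{S1},
\[
\norm{R}\le\norm{\p_xR}\lesssim\mu^{\frac43}\eps e^{-\mu^{1/3}t}\int_0^\infty(1+\tau)^{\frac32}e^{-\mu^{1/3}\tau}\,d\tau\lesssim\mu^{\frac12}\eps e^{-\mu^{1/3}t}.
\]
Together with \eqref{S2} for $j=0$, this is the first claim. On the range of $\Pi$, each derivative costs at most $5\mu^{-1/2}$. Therefore
\begin{align*}
\norm{\Pi\p_xU}_{H^2}&\lesssim\norm{S(t)\p_xU(0)}_{H^2}+\mu^{-1}\norm{\p_xR},\\
\norm{\Pi\nabla U}_{H^2}&\lesssim\norm{S(t)U_{\neq}(0)}_{H^3}+\mu^{-\frac32}\norm{R}+\mu^{-1}\norm{\p_y\mathring U}.
\end{align*}
By \eqref{S2} and \eqref{zeroest}, the first line is $\lesssim(\mu^{-5/6}+\mu^{-1/2})\eps e^{-\mu^{1/3}t}$, and the second is $\lesssim(\mu^{-7/6}+\mu^{-1})\eps\theta^{-1/4}$.
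\end{proof}

\section{Estimates on higher-order derivatives}\label{sec5}

We now use Lemma \ref{key} a second time, to remove the projection $\Pi$ from Lemma \ref{low}.

\begin{Lem}\label{damping}
Let $\p$ be $\p_x$ or $\nabla$, let $V=\p U$, and let $\Theta(t)$ be $e^{\mu^{1/3}t}$ or $\theta(t)^{1/4}$. If $B\ge B_0(M,\Lambda,P)$, then
\[
\sup_{[0,T]}\Theta\norm{V}_{H^2}\lesssim\eps+\sup_{[0,T]}\Theta\norm{\Pi V}_{H^2}.
\]
\end{Lem}

\begin{proof}
Let $\sigma=|k|$ if $\p=\p_x$ and $\sigma=|\xi|$ if $\p=\nabla$, so that $|\hat V|=\sigma|\hat U|$. Define
\[
\cE=\int\sigma^2p^2H\,d\xi,\qquad \cD=\mu\int\sigma^2p^3\big(|A|^2+|q|^2\big)\,d\xi,\qquad \ell=\norm{\Pi V}_{H^2}.
\]
By \eqref{defH} and $\mu(1+h^2)\lesssim1$, we have $\mu p|\hat\psi|^2\lesssim\mu p(|A|^2+|q|^2)+|r|^2$. With \eqref{equiv}, this gives
\begin{equation}\label{compare}
\cE\lesssim\norm{V}_{H^2}^2\lesssim\cE+\ell^2,\qquad \mu X^2\lesssim\cE+\cD+\ell^2,
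\end{equation}
where $X$ is as in Lemma \ref{nonlin}.

Since $|g|\le\frac12$, the weight satisfies $|(\sigma^2p^2)'|\le3\sigma^2p^2$. For $|\xi|>5\mu^{-1/2}$ we have $M/|\xi|\le\mu^{1/6}$. There $\Gamma\le4$ if $\mu_0(\Lambda)$ is small, while $\gamma\ge10$ by \eqref{split}. For all other $\xi$ we have $\Gamma\lesssim1$. Multiply the nonlinear version of \eqref{Hineq} by $\sigma^2p^2$ and integrate in $\xi$. The flow of the characteristics preserves measure, so
\[
\frac{d\cE}{dt}+3\cE+\frac14\cD\le C_M\ell^2+I,\qquad
I=2\operatorname{Re}\int\sigma^2p^2\,\cT\hat U\cdot\overline{\cT\hat N}\,d\xi .
\]

The first component of $\cT$ contributes exactly $2M^{-2}\langle\nabla^2\p\phi,\nabla^2\p N_0\rangle$ to $I$. By Young's inequality and \eqref{equiv}, the other two contribute at most
\[
\frac18\cD+\frac{C_M}\mu\int\sigma^2(p+1)|\hat N|^2\,d\xi\le\frac18\cD+\frac{C_M}\mu\norm{\p N}_{H^1}^2 .
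\]
Lemma \ref{nonlin}, \eqref{compare} and $\delta\le\mu/B$ now yield
\[
I\le\frac18\cD+C_M\Big(\delta+\frac{\delta^2}\mu\Big)X^2\le\frac18\cD+\frac{C_M}B\big(\cE+\cD+\ell^2\big).
\]
For $B\ge8C_M$ we conclude that $\frac{d\cE}{dt}+2\cE\lesssim\ell^2$. By Gr\"onwall's inequality and \eqref{compare},
\[
\norm{V(t)}_{H^2}^2\lesssim\eps^2e^{-2t}+\ell(t)^2+\int_0^te^{-2(t-s)}\ell(s)^2\,ds .
\]
Both choices of $\Theta$ satisfy $\Theta(t)^2\le e^{t-s}\Theta(s)^2$ for $s\le t$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{ape}]
The estimate \eqref{zeroest} was proved in Section \ref{sec3}. Lemmas \ref{low} and \ref{damping} give \eqref{top}. The case $j=0$ of \eqref{ED} is in Lemma \ref{low}. The case $j=2$ follows from \eqref{top}, because $\norm{\nabla^2U_{\neq}}\le\norm{\nabla^2\p_xU}$. The case $j=1$ follows from $\norm{\nabla U_{\neq}}^2\le\norm{U_{\neq}}\norm{\nabla^2U_{\neq}}$. The a priori assumptions entered the constants only through \eqref{small}, so these constants do not depend on $B$ or $T$.
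\end{proof}

\end{document}
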